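\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vom}{\bm{\omega}}
\newcommand{\zeros}{\mathbf{0}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\rit}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
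\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Quadratic Decision Rules Attain the Approximation Threshold $m^{1/3}$ of Two-Stage Robust Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-stage robust linear programs with $m$ covering constraints, a
nonnegative recourse matrix, and a right-hand side that depends affinely on a
parameter ranging over an arbitrary polytope. Affine decision rules can lose a
factor of order $\sqrt m$ on these problems, and no tractable policy was known
to have a smaller exponent. We introduce a family of \emph{quadratic} decision
rules, optimized by one linear program of polynomial size, and prove that its
cost is within a factor $O(m^{1/3}\log^{2/3}N)$ of the fully adjustable
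optimum. Here $N$ counts the covering constraints, the recourse variables and
the inequalities of the polytope. The proof attaches a \emph{pole} to each of
these inequalities and bounds its norm by an entropy argument. We then show that
the exponent is optimal among all algorithms: under the randomized Exponential
Time Hypothesis, the fully adjustable optimum cannot be approximated within
$m^{1/3}/\log^2 m$ in polynomial time. The approximability of the problem is
thus determined up to polylogarithmic factors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many planning decisions are taken in two steps. Some resources are bought before
demand is known, and the rest are bought once it has been observed. Adjustable
robust optimization \cite{BGGN} asks for the plan whose total cost is smallest
in the worst case over a set of scenarios. A standard model, which includes
fractional set cover and capacity planning under uncertain demand, is the
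\emph{fully adjustable robust counterpart}
\begin{equation}\label{farc}\tag{FARC}
\Pi^*=\min_{\vx\in X}\Big(\vc^T\vx+\max_{\xi\in\Xi}\ \min_{\vy\ge\zeros}
\big\{\vd^T\vy:\ \vA\vx+\vB\vy\ge\vh(\xi)\big\}\Big).
\end{equation}
There are $m\ge2$ covering constraints and $n$ recourse variables. The recourse
matrix $\vB$ is nonnegative, the matrix $\vA$ is arbitrary, and $X$ is a
polyhedral cone on which $\vc^T\vx\ge0$. We take $\vd>\zeros$, since a free
recourse variable can be removed together with the rows it covers. The
uncertainty set is a nonempty polytope
\[
\Xi=\{\xi\in\rit^q:\ s_j(\xi)\ge0,\ j=1,\dots,L\}
\]
given by affine functions $s_j$, and the demand $\vh(\xi)\in\rit^m$ is affine in
$\xi$ and nonnegative on $\Xi$. The demand may thus range over any polytope in
$\rit^m_+$, described either directly or as a projection. We assume
$\Pi^*<\infty$ and write $N=m+n+L$.

Problem \eqref{farc} is hard. Feige et al.\ \cite{FJMM} showed that it cannot be
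approximated within $o(\log n/\log\log n)$, under a standard complexity
assumption, even for a single budget constraint. The usual remedy is to let
$\vy$ be an affine function of $\xi$ \cite{BGGN}. This is exact on simplices
\cite{BG12}, and the cases where it is exact for every right-hand side are
characterized in \cite{Leclere}. Bertsimas and Goyal \cite{BG12} proved that
affine rules lose a factor $O(\sqrt m)$ when $\vA\ge0$, with no sign condition
on $\vB$, and that the exponent $1/2$ is tight for them. It remains tight when
$\vB\ge0$ \cite{EG17}.

Better guarantees are known for special uncertainty sets \cite{BB15,EG21}. In
particular, El Housni, Foussoul and Goyal \cite{EFG} obtained the ratio
$O\big(\frac{\log n}{\log\log n}\frac{\log L}{\log\log L}\big)$ for
\eqref{farc} when the demand ranges over a packing polytope
$\{\vh\ge\zeros:\vR\vh\le\vr\}$, $\vR\ge0$, with $L$ rows. This does not cover
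inequalities with coefficients of both signs, or demands driven by underlying
factors. The down-closure of such a set is a packing polytope, but it may have
exponentially many facets.

Many richer policies have been proposed. They include deflected and extended
affine rules \cite{CSSZ,CZ09}, finite adaptability \cite{BC10}, quadratic and
polynomial rules \cite{WJL,BIP}, and copositive approximations \cite{XB}.
Ben-Ameur, Wang, Ouorou and \.Zotkiewicz \cite{MRO} introduced the
\emph{multipolar} approach, in which a projection of $\Xi$ is enclosed in the
convex hull of finitely many poles and the recourse is interpolated between
them. Their hierarchy starts with affine rules and converges to full
adjustability. Its purpose is to control how much performance is bought with a
given computing effort, but convergence does not say what polynomial effort buys
in high dimension. The piecewise affine policies of Ben-Tal, El Housni and Goyal
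\cite{BEG} come with explicit guarantees, such as $O(m^{1/4})$ for the Euclidean
ball. For general sets, their guarantee and that of their multistage extension
\cite{TWS} are again $O(\sqrt m)$.

To our knowledge, two basic questions have therefore remained open for general
polytopes. Does any tractable policy improve on the exponent $1/2$? And where,
between a logarithm and $\sqrt m$, is the limit of efficient computation? We
answer both for \eqref{farc}. The contributions are as follows.
\begin{enumerate}
\item A tractable quadratic rule. We add to an affine rule one product of two
affine functions per constraint. A single linear program, the \emph{quadratic
robust counterpart}, optimizes the rule together with a certificate of its
feasibility and cost. It is never worse than the best affine rule.
\item A guarantee with exponent $1/3$. The value of this program is at most
$O(m^{1/3}\log^{2/3}N)\,\Pi^*$ on every instance (Theorem~\ref{thm:main}).
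Affine rules lose $\Omega(\sqrt m/\log m)$ already when $N=O(m)$
(Proposition~\ref{prop:example}).
\item A construction of poles. The guarantee rests on a geometric statement
(Theorem~\ref{thm:dom}), proved by dominating the demand with at most $L+1$
poles of small weighted norm. The weights of these poles are multiples of the
slacks of $\Xi$.
\item A matching lower bound. Under the randomized Exponential Time Hypothesis,
no polynomial-time algorithm approximates $\Pi^*$ within $m^{1/3}/\log^2m$
(Theorem~\ref{thm:hard}). Consequently, neither more poles nor a higher degree
can lower the exponent in polynomial time.
\end{enumerate}

Several ideas come from earlier work. Poles are taken from \cite{MRO}, domination
and the repair of single rows from \cite{BEG,CSSZ}, and randomized rounding of
the dual recourse polytope from \cite{EG21,EFG}. Factorizing slacks is due to
Yannakakis \cite{Yan}. Entropy bounds on the factors were developed to prove
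lower bounds on extended formulations \cite{BM,CLRS}; we use such a bound to
construct a policy. The exponent $1/3$ appears in algorithms for two particular
bilinear problems, densest subgraph \cite{FKP} and label cover \cite{CHK}. The
sources of the reduction are given in Section~\ref{sec:hard}.

{\bf Outline.} Section~\ref{sec:concept} defines the quadratic robust
counterpart. Section~\ref{sec:analysis} proves its tractability and derives its
guarantee from the geometric theorem. Section~\ref{sec:example} compares it with
affine rules on an example. The geometric theorem is proved in
Section~\ref{sec:poles} and the lower bound in Section~\ref{sec:hard}.
Section~\ref{sec:conclusion} lists what remains open.

{\bf Notation.} Inequalities between vectors are componentwise. We write
$[k]=\{1,\dots,k\}$ and $a^+=\max\{a,0\}$, also componentwise. The unit vectors
are $\ve_k$, the all-ones vector is $\ones$, and $\vB_k$ is column $k$ of $\vB$.
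We set $s_0\equiv1$. We often use the affine form of \emph{Farkas' lemma}: an
affine function is nonnegative on $\Xi$ if and only if it equals, on all of
$\rit^q$, a nonnegative combination of $s_0,\dots,s_L$.

\section{The quadratic robust counterpart concept}\label{sec:concept}

The rule has an affine part, and a correction that repairs each row separately.
We describe the ingredients and then state the linear program.

{\bf Repair vectors.} Let $\kappa_i=\max_kB_{ik}/d_k$ be the largest amount of
row $i$ that one unit of recourse cost can cover. If $\kappa_i>0$, take an index
$k$ attaining the maximum and set $\vf^i=\ve_k/B_{ik}$. Then $(\vB\vf^i)_i=1$
and $\vd^T\vf^i=1/\kappa_i$. If $\kappa_i=0$, set $\vf^i=\zeros$. We consider
rules
\begin{equation}\label{eq:rule}
\vy(\xi)=\vy^0(\xi)+\sum_{i=1}^m h_i(\xi)\,w_i(\xi)\,\vf^i ,
\end{equation}
where $\vy^0$ and the $w_i$ are affine and nonnegative on $\Xi$.

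{\bf Switches.} We call $w_i$ the \emph{switch} of row $i$. Where $w_i(\xi)\ge1$,
the correction covers the whole demand of the row. Elsewhere we rely on $\vx$
and $\vy^0$. The following observation expresses this alternative by a linear
inequality, the main case being $\varphi=1$.

\begin{lemma}\label{lem:switch}
Let $r,w,h,b,\varphi\ge0$. If $r+bw\ge\varphi(h+b)$, then $r+hw\ge\varphi h$.
\end{lemma}
\begin{proof}
If $w\le\varphi$, then $r\ge\varphi h+b(\varphi-w)\ge\varphi h$. Otherwise
$hw\ge\varphi h$.
\end{proof}

{\bf Levels.} The right value of $b$ is not known in advance, and optimizing over
it would make the inequality bilinear. We therefore offer each row a short list
of values. Let $H_i=\max_{\xi\in\Xi}h_i(\xi)$, and put
\[
b_{i0}=0,\qquad b_{il}=2^{-l}H_i\quad(l=1,\dots,\lceil\log_2m\rceil).
\]
Row $i$ may be split among these levels with weights $\varphi_{il}$.

{\bf Quadratic robust counterpart.} The variables are $\vx$, the scalars
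$t_1,t_2,\varphi_{il},\Gamma_{jk}$, and the coefficients of affine functions
$\vy^0$, $r_{il}$ and $w_{il}$. We write $w_i=\sum_lw_{il}$ and impose
$w_{il}\equiv0$ when $\kappa_i=0$. The program is
\begin{align}
\Pi_Q=\min\quad&\vc^T\vx+t_1+t_2\tag{QRC}\label{qrc}\\
\text{s.t.}\quad
&\vx\in X,\quad \Gamma_{jk}\ge0,\quad \varphi_{il}\ge0,\quad
 \textstyle\sum_l\varphi_{il}=1,\label{c:basic}\\
&\vy^0(\xi)\ge\zeros,\quad r_{il}(\xi)\ge0,\quad w_{il}(\xi)\ge0,\quad
 \vd^T\vy^0(\xi)\le t_1,\label{c:sign}\\
&\textstyle\sum_l r_{il}(\xi)\le\big(\vA\vx+\vB\vy^0(\xi)\big)_i,\label{c:cover}\\
&r_{il}(\xi)+b_{il}\,w_{il}(\xi)\ge\varphi_{il}\big(h_i(\xi)+b_{il}\big),
 \label{c:switch}\\
&\sum_{i=1}^m(\vd^T\vf^i)\,w_i(\xi)\,h_i(\xi')
 +\sum_{j,k=0}^L\Gamma_{jk}\,s_j(\xi)\,s_k(\xi')=t_2 .\label{c:cost}
\end{align}
Constraints \eqref{c:sign}--\eqref{c:switch} must hold for all $i$, all $l$ and
all $\xi\in\Xi$. Constraint \eqref{c:cost} is an identity in two independent
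variables $\xi,\xi'\in\rit^q$. It bounds the cost of the correction by products
of slacks, as in the reformulation-linearization technique \cite{SA}.

Two remarks are in order.
\begin{itemize}
\item The program is deterministic and needs no estimate of $\Pi^*$. Poles and
random sampling occur only in its analysis.
\item If only the demand is observed, the rule can be applied to any $\xi\in\Xi$
that produces this demand.
\end{itemize}

\subsection{Special cases}\label{sec:special}

Let $\Pi_A$ be the optimal value when $\vy$ must be affine in $\xi$. Any feasible
affine rule $\vy^0$ gives a solution of \eqref{qrc} with the same cost: take
$\varphi_{i0}=1$ and $r_{i0}=h_i$, let $t_1$ be the worst-case recourse cost, and
set the remaining variables other than $\vx$ to zero. Hence
\begin{equation}\label{eq:affine}
\Pi_Q\le\Pi_A .
\end{equation}
In particular, \eqref{qrc} inherits every guarantee known for affine rules,
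including the polylogarithmic one of \cite{EFG} for packing polytopes.

A solution of \eqref{qrc} also yields a piecewise affine policy. The proof of
Proposition~\ref{prop:tract} below shows that the shortfall
$\big(\vh(\xi)-\vA\vx-\vB\vy^0(\xi)\big)_i^+$ is at most $h_i(\xi)w_i(\xi)$.
Using the shortfall as the coefficient of $\vf^i$ in \eqref{eq:rule} gives a
deflected linear rule, in the spirit of \cite{CSSZ}, that is feasible and costs
no more. Our guarantee therefore holds for this rule as well.

\section{Analysis}\label{sec:analysis}

We first check that \eqref{qrc} is a tractable and safe approximation of
\eqref{farc}, and then bound its loss.

\subsection{Tractability}

\begin{proposition}\label{prop:tract}
Problem \eqref{qrc} is a linear program of polynomial size. For each of its
feasible solutions, $\vx$ and the rule \eqref{eq:rule} are feasible in every
scenario and cost at most $\vc^T\vx+t_1+t_2$. Hence $\Pi^*\le\Pi_Q$.
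\end{proposition}
\begin{proof}
The numbers $H_i$ are found by linear programming. Each inequality in
\eqref{c:sign}--\eqref{c:switch} requires an affine function of $\xi$, with
coefficients linear in the variables, to be nonnegative on $\Xi$. Farkas' lemma
turns it into $q+1$ equations in $L+1$ new nonnegative variables. Comparing
coefficients turns \eqref{c:cost} into $(q+1)^2$ linear equations.

Fix $\xi\in\Xi$. Clearly $\vy(\xi)\ge\zeros$. By Lemma~\ref{lem:switch},
$r_{il}+h_iw_{il}\ge\varphi_{il}h_i$ at $\xi$. Summing over $l$ and using
\eqref{c:cover} gives $(\vA\vx+\vB\vy^0)_i+h_iw_i\ge h_i$. Since $\vB\ge0$, we
also have $(\vB\vy)_i\ge(\vB\vy^0)_i+h_iw_i$, so row $i$ is covered. Finally,
\eqref{c:cost} with $\xi'=\xi$ shows that the correction costs at most $t_2$.
\end{proof}

\subsection{Approximation guarantee}

Throughout Sections~\ref{sec:analysis} and~\ref{sec:poles} we use
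\begin{equation}\label{eq:param}
\tau=\lceil2\log_2(16m^3n)\rceil,\qquad
\Lambda=\ln\big(8\tau m(L+1)\big),\qquad
\alpha=(16\,\tau\Lambda m)^{1/3}.
\end{equation}
Note that $1\le\alpha=O(m^{1/3}\log^{2/3}N)$.

\begin{theorem}\label{thm:main}
For every instance of \eqref{farc},
\[
\Pi^*\le\Pi_Q\le\min\{\Pi_A,\ 10\,\alpha\,\Pi^*\}.
\]
\end{theorem}

The proof views an optimal solution as a set of $n$ poles. Unlike the pole-sets
of \cite{MRO}, these need not enclose the demand; they only dominate it.

\begin{definition}
The set \emph{dominated} by a finite set $\Omega$ of nonnegative vectors is
$K(\Omega)=\{\vv\ge\zeros:\ \vv\le\vv'\text{ for some }\vv'\in\conv\Omega\}$.
\end{definition}

\begin{theorem}\label{thm:dom}
Let $I$ be a nonempty set of at most $m$ indices. Let
$\Omega=\{\vom_1,\dots,\vom_n\}\subset\rit_+^I$ satisfy
$\theta_i:=\max_k\omega_{ki}>0$ for all $i\in I$, and let $K=K(\Omega)$. Let
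$\vh$ be an affine map with $\vh(\Xi)\subseteq K$. Then there are a vector
$\vb$, and finitely many affine functions $\lambda_j$ and vectors $\vv^j,\vw^j$,
such that, for all $\xi\in\Xi$:
\begin{enumerate}
\item[(a)] $\lambda_j(\xi)\ge0$ and $\sum_j\lambda_j(\xi)\le1$;
\item[(b)] $\vb\in\alpha K$, $\vv^j\in\alpha K$, and $b_i\ge\theta_i/m$ for all
$i\in I$;
\item[(c)] $\vw^j\ge\zeros$ and $\sum_{i\in I}w^j_i\,h_i(\xi)/\theta_i\le\alpha$;
\item[(d)] $h_i(\xi)\le b_i+\sum_j\lambda_j(\xi)\big(v^j_i+b_iw^j_i\big)$ for all
$i\in I$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:dom} is proved in Section~\ref{sec:poles}. The vectors $\vb$
and $\vv^j$ will be covered by the affine part of the rule, and the $\vw^j$ will
define the switches.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tract} and \eqref{eq:affine}, it suffices to exhibit a
solution of \eqref{qrc} of cost at most $10\alpha\Pi^*$.

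\emph{The poles.} Problem \eqref{farc} is a feasible and bounded linear program
with one recourse vector per vertex of $\Xi$, so it has an optimal solution
$\vx^*$. Let $t^*$ be its worst-case recourse cost and let $\va=\vA\vx^*$. Let
$\bar\vy$ be an optimal recourse for one arbitrary scenario. The vector
$\va+\vB\bar\vy$ is at least $\va$, and it is nonnegative because it covers a
nonnegative demand. Thus
\begin{equation}\label{eq:aplus}
\va+\vB\bar\vy\ge\va^+,\qquad \vd^T\bar\vy\le t^* .
\end{equation}
Define $\vom_k=\va^++t^*\vB_k/d_k$ for $k\in[n]$. Every demand $\vh(\xi)$ is at
most $\va^++\vB\vy$ for some $\vy\ge\zeros$ with $\vd^T\vy\le t^*$. As
$\vB\ge0$, it is therefore dominated by a convex combination of the $\vom_k$. In
particular,
\[
H_i\le\theta_i:=\max_k\omega_{ki}=a_i^++t^*\kappa_i .
\]
Let $I=\{i:\ a_i^+<t^*\kappa_i\}$. Then
\begin{equation}\label{eq:tworows}
H_i\le2a_i^+\quad(i\notin I),\qquad
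\kappa_i>0\ \text{ and }\ \vd^T\vf^i=1/\kappa_i\le2t^*/\theta_i\quad(i\in I).
\end{equation}
If $I$ is empty, the static solution $(2\vx^*,2\bar\vy)$ is feasible and we are
done by \eqref{eq:affine}. Otherwise, apply Theorem~\ref{thm:dom} to the
coordinates in $I$.

\emph{The affine part.} By (b), there are nonnegative numbers $\beta_k$ and
$\rho_{jk}$ with $\sum_k\beta_k=\sum_k\rho_{jk}=\alpha$ such that
$\vb\le\sum_k\beta_k\vom_k$ and $\vv^j\le\sum_k\rho_{jk}\vom_k$ on $I$. The
affine functions $\rho_k(\xi)=2\beta_k+\sum_j\lambda_j(\xi)\rho_{jk}$ are
nonnegative on $\Xi$, and their sum is at most $3\alpha$ there. Set
\[
\vx=3\alpha\vx^*,\qquad
\vy^0(\xi)=3\alpha\bar\vy+t^*\sum_{k=1}^n\rho_k(\xi)\,\ve_k/d_k,\qquad
t_1=6\alpha t^* .
\]
Then $\vx\in X$, and on $\Xi$ we have $\vy^0\ge\zeros$ and
$\vd^T\vy^0\le t_1$. Let $\vr(\xi)=\vA\vx+\vB\vy^0(\xi)$. By \eqref{eq:aplus},
$\vr(\xi)\ge3\alpha\va^++t^*\sum_k\rho_k(\xi)\vB_k/d_k$. Hence, on $\Xi$,
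\begin{equation}\label{eq:r}
\vr(\xi)\ge2\va^+\ge\zeros,\qquad
r_i(\xi)\ge\sum_k\rho_k(\xi)\,\omega_{ki}\ge2b_i+\sum_j\lambda_j(\xi)v^j_i
\quad(i\in I).
\end{equation}

\emph{The switches.} For each row $i$ we select one level $l$ and set
$\varphi_{il}=1$ and $r_{il}=r_i$. The variables of the other levels are zero.
Let $I'=\{i\in I:\ b_i<H_i\}$. If $i\notin I'$, then $r_i\ge H_i$ on $\Xi$ by
\eqref{eq:tworows} and \eqref{eq:r}, and we select $l=0$ with $w_{i0}=0$. If
$i\in I'$, then $H_i/m\le b_i<H_i$ by (b), so some level $l\ge1$ satisfies
$b_i/2<b_{il}\le b_i$. We select it and set
$w_{il}(\xi)=2\sum_j\lambda_j(\xi)w^j_i$. By \eqref{eq:r} and (d),
\[
r_i(\xi)+b_{il}w_{il}(\xi)
\ge2b_i+\sum_j\lambda_j(\xi)\big(v^j_i+b_iw^j_i\big)
\ge h_i(\xi)+b_i\ge h_i(\xi)+b_{il}.
\]
Thus \eqref{c:sign}--\eqref{c:switch} hold.

\emph{The cost.} Let $t_2=4\alpha t^*$ and
$G_j(\xi')=2\sum_{i\in I'}(\vd^T\vf^i)\,w^j_i\,h_i(\xi')$. By
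\eqref{eq:tworows} and (c), $G_j\le t_2$ on $\Xi$. Moreover,
\[
t_2-\sum_i(\vd^T\vf^i)\,w_i(\xi)\,h_i(\xi')
=t_2\Big(1-\sum_j\lambda_j(\xi)\Big)
+\sum_j\lambda_j(\xi)\big(t_2-G_j(\xi')\big).
\]
Each term on the right is the product of an affine function of $\xi$ and an
affine function of $\xi'$, both nonnegative on $\Xi$. Expanding the factors by
Farkas' lemma gives $\Gamma_{jk}\ge0$ satisfying \eqref{c:cost}. The objective
value is $3\alpha\,\vc^T\vx^*+10\alpha t^*\le10\alpha\Pi^*$.
\end{proof}

\section{An illustrative example}\label{sec:example}

Known lower bounds for affine rules \cite{BG12,EG17} concern rules that are
affine in the demand. A rule that is affine in $\xi$ can be stronger. The next
example shows that it still loses almost $\sqrt m$, on instances with $N=O(m)$.

Let $k\ge2$ and $m=k^2$, and let $S_1,\dots,S_m$ be $k$-element subsets of $[m]$.
There is no first stage, and
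\[
\Xi=\Big\{\xi\in[0,1]^m:\ \sum_v\xi_v\le k\Big\},\qquad
h_i(\xi)=\sum_{v\in S_i}\xi_v .
\]
The recourse minimizes $ky_0+\sum_{i=1}^my_i$ subject to $y_0+y_i\ge h_i(\xi)$
and $\vy\ge\zeros$. By duality its cost is the sum of the $k$ largest demands, so
\begin{equation}\label{eq:dks}
\Pi^*=\max_{|R|=|S|=k}\ \sum_{i\in R}|S_i\cap S| .
\end{equation}

\begin{proposition}\label{prop:example}
The sets $S_i$ can be chosen so that $\Pi^*\le2k(1+\ln m)$ and $\Pi_A\ge k^2/2$.
\end{proposition}
\begin{proof}
Split $[m]$ into $k$ groups of size $k$, and let each $S_i$ contain one uniformly
random element of each group, all choices being independent. For fixed $R$ and
$S$, the sum $T$ in \eqref{eq:dks} is a sum of independent Bernoulli variables
with mean $k$. Hence $\E e^T\le e^{2k}$ and
$\Pr[T\ge2k(1+\ln m)]\le m^{-2k}$. There are fewer than $m^{2k}$ pairs $(R,S)$,
so the first bound holds for some choice of the sets.

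Now consider a feasible affine rule of worst-case cost $\Pi$. Then $y_0\le\Pi/k$
on $\Xi$. At the incidence vector $\ones_{S_i}$ the demand of row $i$ is $k$, so
$y_i(\ones_{S_i})\ge k-\Pi/k$. The point $\xi^\circ=\ones/k$ is a convex
combination of $\ones_{S_i}$, with weight $1/k$, and of
$(\ones-\ones_{S_i})/(k-1)\in\Xi$. As $y_i$ is affine and nonnegative on $\Xi$,
we get $y_i(\xi^\circ)\ge1-\Pi/k^2$. Summing over the $k^2$ rows gives
$\Pi\ge k^2-\Pi$.
\end{proof}

On these instances $\Pi_A/\Pi^*=\Omega(\sqrt m/\log m)$, whereas
$\Pi_Q/\Pi^*=O(m^{1/3}\log^{2/3}m)$. Observe also that \eqref{eq:dks} is a
bipartite densest subgraph problem. For this particular problem, the exponent
$1/3$ is that of \cite{FKP}, and it was improved to $1/4+\epsilon$ in
\cite{BCCFV}. Section~\ref{sec:hard} shows that no such improvement can be
expected for general polytopes.

\section{The construction of pole-sets}\label{sec:poles}

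This section proves Theorem~\ref{thm:dom}. Dividing coordinate $i$ by $\theta_i$,
we may assume that $\theta_i=1$ for all $i\in I$. Let
\[
W=\{\vu\in\rit^I_+:\ \vom_k^T\vu\le1,\ k\in[n]\}.
\]
Both $K$ and $W$ lie in $[0,1]^I$, and $W$ contains the unit vectors. By linear
programming duality, for $\vv\ge\zeros$ and $\beta>0$,
\begin{equation}\label{eq:polar}
\vv\in\beta K\iff \vv^T\vu\le\beta\ \text{ for all }\vu\in W .
\end{equation}
We first choose a balanced point $\vz\in W$. Random directions sampled around
$\vz$ then give poles of small norm. Finally, each pole is split into a part
$\vv^j$ and a part $\vw^j$.

\subsection{A balanced point}

The following factorization is classical \cite{Loz,CKLMS}. We include its short
proof.

\begin{lemma}\label{lem:factor}
Let $\vp\in\rit^I_+$ and $\beta>0$ with $\sum_ip_i\le\beta$. There are $\vu\in W$
and $\vv\in\beta K$ with $u_iv_i=p_i$ for all $i$.
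\end{lemma}
\begin{proof}
Maximize $\sum_{i:\,p_i>0}p_i\ln u_i$ over $W$. Since $W$ is compact and contains
a positive vector, there is a maximizer $\vu$, and $u_i>0$ whenever $p_i>0$. Put
$v_i=p_i/u_i$ for these indices and $v_i=0$ for the others. First-order
optimality gives $\vv^T\vu'\le\vv^T\vu=\sum_ip_i$ for all $\vu'\in W$. Now use
\eqref{eq:polar}.
\end{proof}

Applying the lemma to $\ones$ with $\beta=m$, we fix a point $\vz$ such that
\begin{equation}\label{eq:z}
\vz\in W,\qquad (1/z_i)_{i\in I}\in mK,\qquad\text{and hence}\qquad
1/m\le z_i\le1 .
\end{equation}

\subsection{Generation of poles from Farkas multipliers}

Every direction in $W$ gives a valid inequality for $\vh(\Xi)$, and so has a
Farkas certificate. We define the pole of inequality $j$ by the way in which its
multiplier correlates with a random direction. There are only $L+1$ multipliers,
so those that matter reveal little about the direction. This makes their poles
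short.

\begin{lemma}\label{lem:poles}
There are a set $J\subseteq\{0,\dots,L\}$, affine functions $\lambda_j$ and
vectors $\vg^j\ge\zeros$, $j\in J$, such that condition (a) of
Theorem~\ref{thm:dom} holds and
\begin{align}
&\vh(\xi)\le\frac1m\ones+\sum_{j\in J}\lambda_j(\xi)\,\vg^j
&&\text{for all }\xi\in\Xi,\label{eq:dominate}\\
&\sum_{i\in I}z_i\,(g^j_i)^2\le64\,\tau\Lambda
&&\text{for all }j\in J.\label{eq:short}
\end{align}
\end{lemma}
\begin{proof}
\emph{Random directions.} Let $p_i=z_i/2$, and let $\vZ$ have independent
coordinates, $Z_i$ being binomial with $\tau$ trials and success probability
$p_i$. Call $\vZ$ \emph{good} if $\vZ\in2\tau W$. We have $2^\omega\le1+\omega$
for $\omega\in[0,1]$, and $\vom_k^T\vp\le1/2$. Therefore
\[
\E\,2^{\vom_k^T\vZ}\le\prod_i(1+p_i\omega_{ki})^\tau\le e^{\tau/2}\le2^\tau .
\]
By Markov's inequality and a union bound over $k$, the vector $\vZ$ fails to be
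good with probability at most $n2^{-\tau}$.

\emph{Multipliers.} Let $F(\xi,\vZ)=1-\vh(\xi)^T\vZ/(2\tau)$. If $\vZ$ is good,
then $F(\cdot,\vZ)$ is nonnegative on $\Xi$ by \eqref{eq:polar}. For each good
value of $\vZ$, fix multipliers $\eta_j(\vZ)\ge0$ with
\begin{equation}\label{eq:farkas}
F(\xi,\vZ)=\sum_{j=0}^L\eta_j(\vZ)\,s_j(\xi).
\end{equation}
For the other values of $\vZ$, put $\eta_j(\vZ)=0$. Since $\vh\ge\zeros$ on
$\Xi$, in both cases
\begin{equation}\label{eq:bounded}
\sum_j\eta_j(\vZ)\,s_j(\xi)\le1\qquad(\xi\in\Xi).
\end{equation}
Let $\bar\eta_j=\E\,\eta_j(\vZ)$, and discard the indices with $\bar\eta_j=0$.
Define
\[
\lambda_j(\xi)=\bar\eta_j\,s_j(\xi),\qquad
\psi_i=1-\frac{Z_i}{\tau p_i},\qquad
\pi_{ji}=\frac{\E[\eta_j(\vZ)\,\psi_i]}{\bar\eta_j}\le1 .
\]
Taking expectations in \eqref{eq:bounded} gives (a). Finally, let
\[
J=\Big\{j:\ \max_{\xi\in\Xi}\lambda_j(\xi)\ge e^{-\Lambda}\Big\},\qquad
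g^j_i=4\tau\,\pi_{ji}^+ .
\]

\emph{Proof of \eqref{eq:dominate}.} Fix $\xi\in\Xi$ and $i\in I$. The variable
$\psi_i$ has mean zero and is independent of the other coordinates of $\vZ$.
Hence
\[
\E[F(\xi,\vZ)\,\psi_i]
=\frac{h_i(\xi)}{2\tau}\cdot\frac{\operatorname{Var}Z_i}{\tau p_i}
=\frac{(1-p_i)\,h_i(\xi)}{2\tau}\ge\frac{h_i(\xi)}{4\tau}.
\]
By \eqref{eq:farkas}, the good values of $\vZ$ contribute exactly
$\sum_j\lambda_j(\xi)\pi_{ji}$ to this expectation. We always have $|F|\le m$,
and $|\psi_i|\le2m$ by \eqref{eq:z}. The other values of $\vZ$ thus contribute at
most $2m^2n2^{-\tau}$. This is at most $1/(8\tau m)$, because
$2^{\tau/2}\ge16m^3n$ and $2^{\tau/2}\ge\tau$. The indices outside $J$ contribute
at most $(L+1)e^{-\Lambda}=1/(8\tau m)$. Altogether,
\[
\frac{h_i(\xi)}{4\tau}\le\sum_{j\in J}\lambda_j(\xi)\,\pi_{ji}^++\frac1{4\tau m},
\]
which is \eqref{eq:dominate}.

\emph{Proof of \eqref{eq:short}.} The argument is a version of the level-one
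inequality, or Chang's lemma; see \cite{IMR}. Fix $j\in J$, and choose
$\xi\in\Xi$ with $\bar\eta_js_j(\xi)\ge e^{-\Lambda}$. By \eqref{eq:bounded},
$\eta_j(\vZ)s_j(\xi)\le1$. The density $\eta_j(\vZ)/\bar\eta_j$ is therefore at
most $e^\Lambda$. Let $\E_j$ denote expectation under this density, and put
\[
Y=\sum_i\pi_{ji}^+\,(\tau p_i-Z_i),\qquad V=\tau\sum_ip_i\,(\pi_{ji}^+)^2 .
\]
By the definition of $\pi_{ji}$, we have $\E_jY=V$. For $t\ge0$,
\[
\E\,e^{-tZ_i}\le\exp\big(-\tau p_i(1-e^{-t})\big)
\le\exp\big(-\tau p_i(t-t^2/2)\big),
\]
so $\E\,e^Y\le e^{V/2}$ by independence. Jensen's inequality now gives
\[
e^V\le\E_j\,e^Y\le e^\Lambda\,\E\,e^Y\le e^{\Lambda+V/2}.
\]
Thus $V\le2\Lambda$, and $\sum_iz_i(g^j_i)^2=32\,\tau V\le64\,\tau\Lambda$.
\end{proof}

\subsection{A splitting procedure}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Take $J$, $\lambda_j$ and $\vg^j$ from Lemma~\ref{lem:poles}, so that (a) holds.
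Let $R=64\tau\Lambda$, and note that $\alpha^3=Rm/4$. By \eqref{eq:short} and
Lemma~\ref{lem:factor}, for each $j\in J$ there are $\vu^j\in W$ and
$\bar\vv^j\in RK$ with $u^j_i\,\bar v^j_i=z_i(g^j_i)^2$ for all $i$. Define
\[
b_i=\frac{\alpha}{mz_i},\qquad
\vv^j=\frac{\alpha}{R}\,\bar\vv^j,\qquad
\vw^j=\alpha\,\vu^j .
\]
Condition (b) follows from \eqref{eq:z} and $\alpha\ge1$, and (c) follows from
\eqref{eq:polar}. By the inequality of arithmetic and geometric means,
\[
g^j_i=\sqrt{\bar v^j_i\cdot\frac{u^j_i}{z_i}}
\le\frac{\alpha}{R}\,\bar v^j_i+\frac{R}{4\alpha}\cdot\frac{u^j_i}{z_i}
=v^j_i+b_iw^j_i ,
\]
where the last equality uses $R/(4\alpha)=\alpha^2/m$. Together with
\eqref{eq:dominate} and $b_i\ge1/m$, this gives (d).
\end{proof}

The last display explains the exponent. The three objects $\vb$, $\vv^j$ and
$\vw^j$ each cost a factor $\alpha$, and the product of these three costs has to
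be of order $Rm$.

\section{A matching lower bound}\label{sec:hard}

We say that an algorithm \emph{approximates $\Pi^*$ within $\rho$} if, with
probability at least $2/3$, it returns a number in $[\Pi^*,\rho\Pi^*]$. Any
method that returns a policy together with a valid bound on its worst-case cost
is of this kind, $\rho$ being the guarantee on that bound.

\begin{assumption}[Randomized Exponential Time Hypothesis]\label{ass:eth}
There is $\epsilon>0$ such that no randomized algorithm with error probability at
most $1/3$ decides 3SAT on $\nu$ variables in time $O(2^{\epsilon\nu})$.
\end{assumption}

\begin{theorem}\label{thm:hard}
Under Assumption~\ref{ass:eth}, no randomized polynomial-time algorithm
approximates $\Pi^*$ within $m^{1/3}/\log^2m$ for all large $m$. This holds even
if there is no first stage, $\vd=\ones$, each row of $\vB$ is a unit vector, and
the input has size at most $m^{(\log\log m)^{O(1)}}$.
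\end{theorem}

On these instances Theorem~\ref{thm:main} gives the ratio
$m^{1/3}(\log m)^{2/3+o(1)}$. The two bounds thus differ by a polylogarithmic
factor in $m$.

We use two published results. By the sparsification lemma \cite{IPZ},
Assumption~\ref{ass:eth} rules out time $2^{o(S)}$ for 3SAT with $S$ clauses.
Dinur's PCP theorem \cite{Dinur} transforms such a formula, in polynomial time,
into a 3CNF formula with $S(\log S)^{O(1)}$ clauses. Satisfiability is preserved,
and if the original formula is unsatisfiable, then every assignment violates a
constant fraction of the new clauses. Hence there are constants $\gamma\in(0,1)$
and $c_0\ge1$ with the following property.
\begin{quote}
$(\ast)$ Under Assumption~\ref{ass:eth}, no bounded-error randomized algorithm
running in time $2^{O(M/\log^{c_0}M)}$ distinguishes satisfiable 3CNF formulas
with $M$ clauses from \emph{far} formulas, in which every assignment violates at
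least $\gamma M$ clauses.
\end{quote}
The reduction covers the formula by large random blocks, as in \cite{AIM,DM}, and
has subexponential size, as in \cite{CLN,Man}. Its uncertainty set consists of
locally consistent distributions in the style of \cite{SA}. Each block is encoded
by a random code, which keeps the number of rows down to the cube of the gap.

\subsection{The instance}

Let a formula with $M$ clauses be given, with $M$ large. Let $D$ be the least
power of two that is at least $(\log_2M)^{c_0}$, and put
\[
Q=2^{\lfloor M/D^3\rfloor},\qquad k=\lceil4D/\gamma\rceil,\qquad
\ell=\lceil7k\ln Q/\gamma\rceil=O(M/D^2).
\]

{\bf Blocks and codes.} For each $v\in[Q]$, form a \emph{block} $S_v$ by taking
each clause independently with probability $1/D$. Let $\Sigma_v$ be the set of
all assignments to the variables of $S_v$. Give each $\sigma\in\Sigma_v$ an
independent and uniformly random codeword $C_v(\sigma)\in[Q]^Q$. For a word
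$u\in[Q]^Q$, let $\mathcal L_v(u)$ be the set of $\sigma\in\Sigma_v$ whose
codeword agrees with $u$ in at least $M$ positions.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$:
\begin{enumerate}
\item[(i)] every block has at most $2M/D$ clauses;
\item[(ii)] the union of any $k$ blocks with distinct indices misses fewer than
$\gamma M/2$ clauses;
\item[(iii)] $|\mathcal L_v(u)|\le Q^2$ for all $v$ and $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Chernoff bound, (i) fails with probability at most $Qe^{-M/(3D)}=o(1)$.

Given $k$ blocks all miss a given set of at least $\gamma M/2$ clauses with
probability at most $(1-1/D)^{k\gamma M/2}\le e^{-2M}$. There are at most
$Q^k2^M=2^{M+o(M)}$ choices of the blocks and the set. This proves (ii).

Condition on blocks satisfying (i), so that $|\Sigma_v|\le2^{6M/D}\le M!/2$. For
fixed $v$ and $u$, the events $\sigma\in\mathcal L_v(u)$ are independent, and
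each has probability at most $\binom QM Q^{-M}\le1/M!$. At least $Q^2$ of them
occur with probability at most $(|\Sigma_v|/M!)^{Q^2}\le2^{-Q^2}$. A union bound
over the $Q^{Q+1}$ pairs $(v,u)$ proves (iii).
\end{proof}

{\bf Uncertainty set.} A \emph{window} is any set of at most $\ell$ clauses. A
scenario $\xi$ consists of
\begin{itemize}
\item a probability distribution $\mu_v$ on $\Sigma_v$, for each $v\in[Q]$;
\item for each window $T$, a probability distribution $\nu_T$ on those
assignments to the variables of $T$ that satisfy all clauses of $T$.
\end{itemize}
For all $v$ and $T$, we require $\mu_v$ and $\nu_T$ to have the same marginal on
the variables common to $S_v$ and $T$. These linear conditions define $\Xi$.

{\bf Demands and recourse.} There is one recourse variable $y_{vj}$, of unit cost,
for each $(v,j)\in[Q]^2$. There is one row for each $(v,j,a)\in[Q]^3$, namely
\[
y_{vj}\ \ge\ h_{vja}(\xi):=\mu_v\{\sigma:\ C_v(\sigma)_j=a\}.
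\]
Thus $m=Q^3$ and, if $\Xi$ is nonempty,
\begin{equation}\label{eq:value}
\Pi^*=\max_{\xi\in\Xi}\ \sum_{v,j}\ \max_{a}\ h_{vja}(\xi).
\end{equation}

\subsection{The gap}

The key step is that, for a far formula, no scenario concentrates many blocks on
short lists.

\begin{lemma}\label{lem:lists}
Suppose that the formula is far and that (ii) holds. For any sets
$\mathcal L_v\subseteq\Sigma_v$ with $|\mathcal L_v|\le Q^2$, every scenario
satisfies $\sum_v\mu_v(\mathcal L_v)\le k$.
\end{lemma}
\begin{proof}
A \emph{selection} consists of a set $R\subseteq[Q]$ of size $k$ and an
assignment $\sigma_v\in\mathcal L_v$ for each $v\in R$. There are at most
$Q^{3k}$ selections. Each selection defines a global assignment $\chi$: a
variable takes its value from the first $\sigma_v$, $v\in R$, in which it occurs,
and is set to $0$ if there is none. Call a clause a \emph{witness} for the
selection if it is violated by $\chi$ and belongs to some $S_v$ with $v\in R$.
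Since $\chi$ violates at least $\gamma M$ clauses, (ii) shows that there are at
least $\gamma M/2$ witnesses.

Draw $\ell$ clauses independently and uniformly. They include no witness for a
given selection with probability at most $e^{-\gamma\ell/2}\le Q^{-7k/2}$. Hence
some window $T$ contains a witness for every selection. Fix such a window.

Let $\zeta$ be an assignment to the variables of $T$ that satisfies $T$. Say that
$\zeta$ \emph{matches} $v$ if it agrees with some member of $\mathcal L_v$ on the
variables common to $S_v$ and $T$. Suppose that $\zeta$ matches $k$ indices. The
corresponding members form a selection, and $T$ contains a witness for it. Each
variable of this witness occurs in $T$ and in a selected block. Its value under
$\chi$ comes from some selected $\sigma_v$, and so equals its value under
$\zeta$. Then $\zeta$ violates the witness, a contradiction. So $\zeta$ matches
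fewer than $k$ indices.

Consistency of the marginals gives
$\mu_v(\mathcal L_v)\le\nu_T\{\zeta:\ \zeta\text{ matches }v\}$. Summing over $v$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Draw the blocks, and stop if (i) fails. There are at most $(M+1)^\ell$ windows,
each with at most $2^{3\ell}$ assignments, and $\ell\log M=O(M/D)$. Also
$Q\,|\Sigma_v|\le2^{O(M/D)}$. The instance can therefore be written down in time
$2^{O(M/D)}$. Since $\log m=\Theta(M/D^3)$, we have $D=(\log\log m)^{O(1)}$. It
follows that the input size is $m^{O(D^2)}=m^{(\log\log m)^{O(1)}}$, and that
\begin{equation}\label{eq:Msmall}
M=O(D^3\log m)=o(\log^2m).
\end{equation}

If the formula is satisfiable, the restrictions of a satisfying assignment give a
scenario made of point masses. Every inner maximum in \eqref{eq:value} is then
$1$, so $\Pi^*=Q^2$. In particular, if $\Xi$ is empty, which can be tested by
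linear programming, we may answer that the formula is far.

Suppose now that the formula is far, that $\Xi$ is nonempty, and that (ii) and
(iii) hold. Take a scenario, and for each $v$ let $u^v\in[Q]^Q$ list symbols that
attain the inner maxima in \eqref{eq:value}. Then $\sum_j\max_ah_{vja}$ is the
expected number of positions in which $C_v(\sigma)$ agrees with $u^v$, for
$\sigma$ drawn from $\mu_v$. This number is less than $M$ outside
$\mathcal L_v(u^v)$, and it is always at most $Q$. By Lemma~\ref{lem:lists},
\[
\sum_{v,j}\max_ah_{vja}(\xi)
\le\sum_v\Big(M+Q\,\mu_v\big(\mathcal L_v(u^v)\big)\Big)
\le QM+Qk\le2QM .
\]
Hence $\Pi^*\le2QM$.

An algorithm with ratio $m^{1/3}/\log^2m=Q/\log^2m$ returns at least $Q^2$ in the
first case. In the second case it returns at most $2Q^2M/\log^2m$, which is less
than $Q^2$ by \eqref{eq:Msmall}. If it runs in polynomial time, we can thus
distinguish the two cases in time $2^{O(M/D)}$ with error probability
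$1/3+o(1)$. Repetition reduces the error, contradicting $(\ast)$.
\end{proof}

\begin{corollary}\label{cor:threshold}
For every $\epsilon>0$, the value $\Pi^*$ can be approximated within
$O(m^{1/3+\epsilon})$ in deterministic polynomial time on instances with
$\log N\le m^{\epsilon}$. Under Assumption~\ref{ass:eth}, it cannot be
approximated within $O(m^{1/3-\epsilon})$ in randomized polynomial time on the
same instances.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:tract} with Theorems~\ref{thm:main}
and~\ref{thm:hard}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For two-stage robust covering over general polytopes, we have identified what
polynomial computing effort can achieve. Passing from affine to quadratic rules
lowers the worst-case exponent from $1/2$ to $1/3$, and one linear program finds
such a rule. Under the randomized Exponential Time Hypothesis, no further
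decrease is possible. This limit applies to every polynomial-time level of the
multipolar and polynomial hierarchies, and to any other efficient way of bounding
the worst-case cost.

Some questions lie outside these results. The upper bound uses $\vB\ge0$, so it
does not replace the bound of \cite{BG12} for recourse matrices of mixed sign.
The lower bound uses a demand set given as the projection of a polytope of higher
dimension, and an input size slightly larger than polynomial in $m$. If the
demand set is described by polynomially many inequalities in $\rit^m$ itself,
Theorem~\ref{thm:main} still applies, but the best exponent might be smaller.
Finally, our results are worst-case statements. The practical behavior of
\eqref{qrc}, and its extension to several stages and to semidefinite uncertainty
sets, remain to be studied.

\begin{thebibliography}{99}
\small

\bibitem{AIM} S.~Aaronson, R.~Impagliazzo, D.~Moshkovitz. AM with multiple
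Merlins. In \emph{Proc.\ CCC}, 2014.

\bibitem{MRO} W.~Ben-Ameur, G.~Wang, A.~Ouorou, M.~\.Zotkiewicz. Multipolar
robust optimization. arXiv:1604.01813, 2016.

\bibitem{BEG} A.~Ben-Tal, O.~El Housni, V.~Goyal. A tractable approach for
designing piecewise affine policies in two-stage adjustable robust optimization.
\emph{Math.\ Program.} 182, 2020.

\bibitem{BGGN} A.~Ben-Tal, A.~Goryashko, E.~Guslitzer, A.~Nemirovski. Adjustable
robust solutions of uncertain linear programs. \emph{Math.\ Program.} 99, 2004.

\bibitem{BB15} D.~Bertsimas, H.~Bidkhori. On the performance of affine policies
for two-stage adaptive optimization: a geometric perspective. \emph{Math.\
Program.} 153, 2015.

\bibitem{BC10} D.~Bertsimas, C.~Caramanis. Finite adaptability in multistage
linear optimization. \emph{IEEE Trans.\ Automat.\ Control} 55, 2010.

\bibitem{BG12} D.~Bertsimas, V.~Goyal. On the power and limitations of affine
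policies in two-stage adaptive optimization. \emph{Math.\ Program.} 134, 2012.

\bibitem{BIP} D.~Bertsimas, D.~A.~Iancu, P.~A.~Parrilo. A hierarchy of
near-optimal policies for multistage adaptive optimization. \emph{IEEE Trans.\
Automat.\ Control} 56, 2011.

\bibitem{BCCFV} A.~Bhaskara, M.~Charikar, E.~Chlamt\'a\v{c}, U.~Feige,
A.~Vijayaraghavan. Detecting high log-densities: an $O(n^{1/4})$ approximation
for densest $k$-subgraph. In \emph{Proc.\ STOC}, 2010.

\bibitem{BM} M.~Braverman, A.~Moitra. An information complexity approach to
extended formulations. In \emph{Proc.\ STOC}, 2013.

\bibitem{CLN} P.~Chalermsook, B.~Laekhanukit, D.~Nanongkai. Independent set,
induced matching, and pricing: connections and tight (subexponential time)
approximation hardnesses. In \emph{Proc.\ FOCS}, 2013.

\bibitem{CLRS} S.~O.~Chan, J.~R.~Lee, P.~Raghavendra, D.~Steurer. Approximate
constraint satisfaction requires large LP relaxations. \emph{J.\ ACM} 63, 2016.

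\bibitem{CHK} M.~Charikar, M.~Hajiaghayi, H.~Karloff. Improved approximation
algorithms for label cover problems. \emph{Algorithmica} 61, 2011.

\bibitem{CSSZ} X.~Chen, M.~Sim, P.~Sun, J.~Zhang. A linear decision-based
approximation approach to stochastic programming. \emph{Oper.\ Res.} 56, 2008.

\bibitem{CZ09} X.~Chen, Y.~Zhang. Uncertain linear programs: extended affinely
adjustable robust counterparts. \emph{Oper.\ Res.} 57, 2009.

\bibitem{CKLMS} I.~Csisz\'ar, J.~K\"orner, L.~Lov\'asz, K.~Marton, G.~Simonyi.
Entropy splitting for antiblocking corners and perfect graphs.
\emph{Combinatorica} 10, 1990.

\bibitem{Dinur} I.~Dinur. The PCP theorem by gap amplification. \emph{J.\ ACM}
54, 2007.

\bibitem{DM} I.~Dinur, P.~Manurangsi. ETH-hardness of approximating 2-CSPs and
directed Steiner network. In \emph{Proc.\ ITCS}, 2018.

\bibitem{EFG} O.~El Housni, A.~Foussoul, V.~Goyal. LP-based approximations for
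disjoint bilinear and two-stage adjustable robust optimization.
arXiv:2112.00868, 2021.

\bibitem{EG17} O.~El Housni, V.~Goyal. Beyond worst-case: a probabilistic
analysis of affine policies in dynamic optimization. In \emph{Proc.\ NIPS}, 2017.

\bibitem{EG21} O.~El Housni, V.~Goyal. On the optimality of affine policies for
budgeted uncertainty sets. \emph{Math.\ Oper.\ Res.} 46, 2021.

\bibitem{FJMM} U.~Feige, K.~Jain, M.~Mahdian, V.~Mirrokni. Robust combinatorial
optimization with exponential scenarios. In \emph{Proc.\ IPCO}, 2007.

\bibitem{FKP} U.~Feige, G.~Kortsarz, D.~Peleg. The dense $k$-subgraph problem.
\emph{Algorithmica} 29, 2001.

\bibitem{IMR} R.~Impagliazzo, C.~Moore, A.~Russell. An entropic proof of Chang's
inequality. \emph{SIAM J.\ Discrete Math.} 28, 2014.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, F.~Zane. Which problems have strongly
exponential complexity? \emph{J.\ Comput.\ System Sci.} 63, 2001.

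\bibitem{Leclere} V.~Lecl\`ere. When is affine recourse universally exact in
two-stage robust linear programs? arXiv:2612.13389, 2026.

\bibitem{Loz} G.~Ya.~Lozanovskii. On some Banach lattices. \emph{Siberian Math.\
J.} 10, 1969.

\bibitem{Man} P.~Manurangsi. Almost-polynomial ratio ETH-hardness of
approximating densest $k$-subgraph. In \emph{Proc.\ STOC}, 2017.

\bibitem{SA} H.~D.~Sherali, W.~P.~Adams. A hierarchy of relaxations between the
continuous and convex hull representations for zero-one programming problems.
\emph{SIAM J.\ Discrete Math.} 3, 1990.

\bibitem{TWS} S.~Thom\"a, G.~Walther, M.~Schiffer. Designing tractable piecewise
affine policies for multi-stage adjustable robust optimization.
arXiv:2207.00403, 2022.

\bibitem{WJL} D.~Woolnough, V.~Jeyakumar, G.~Li. Exact conic programming
reformulations of two-stage adjustable robust linear programs with new quadratic
decision rules. arXiv:2002.05223, 2020.

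\bibitem{XB} G.~Xu, S.~Burer. A copositive approach for two-stage adjustable
robust optimization with uncertain right-hand sides. arXiv:1609.07402, 2016.

\bibitem{Yan} M.~Yannakakis. Expressing combinatorial optimization problems by
linear programs. \emph{J.\ Comput.\ System Sci.} 43, 1991.

\end{thebibliography}

\end{document}
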